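# Spectral universality for sums of independent random matrices with exponent 2/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brailovskaya and van Handel proved that the spectrum of a sum of independent Hermitian random matrices of norm at most $R$ is close, in Hausdorff distance, to the spectrum of its Gaussian model. Their error is of order $R^{1/3}$. Tropp obtained order $R^{1/2}$ for one-sided bounds on the extreme eigenvalues. We prove a two-sided bound of order $R^{2/3}$, up to a logarithm, for the whole spectrum, under the original hypotheses.

## 1. Introduction

Let $d\ge2$ and $X=Z_0+\sum_{i=1}^nZ_i$. Here $Z_0$ is a deterministic Hermitian $d\times d$ matrix, and $Z_1,\dots,Z_n$ are independent centered Hermitian random matrices. Let $G$ be the Hermitian Gaussian matrix whose entries have the same mean and covariance as those of $X$. Put

$$\sigma^2=\Big\|\sum_{i\ge1}\mathbb EZ_i^2\Big\|,\qquad \sigma_*^2=\sup_{\|v\|=\|w\|=1}\sum_{i\ge1}\mathbb E|\langle v,Z_iw\rangle|^2,\qquad \phi=\mathbb E\|G-\mathbb EG\|,$$

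and assume that $R=\max_{i\ge1}\operatorname{ess\,sup}\|Z_i\|\in(0,\infty)$. Throughout, $C$ and $c$ denote positive universal constants. The noncommutative Khintchine inequality gives $\phi\le C\sigma\sqrt{\log d}$. Comparison with the Hilbert–Schmidt norm gives $\phi\le d\sigma_*$.

### Previous results

The main theorem of Brailovskaya and van Handel [BvH, Theorem 2.6] states that, with probability at least $1-de^{-t}$,

$$d_H(\operatorname{sp}X,\operatorname{sp}G)\le C\big(\sigma_*\sqrt t+Rt+R^{1/3}\sigma^{2/3}t^{2/3}\big).\tag{1}$$

Tropp [T2] gave a more elementary proof, with the same resolvent estimate and the same exponent $1/3$. (The Hausdorff corollary in [T2] is printed with $(\log d)^{1/3}$; the resolvent estimate behind it yields $(\log d)^{2/3}$, as in (1).) To my knowledge, (1) is the best general bound for the whole spectrum.

For the largest eigenvalue, Tropp [T1, Theorem 1.1] proved that, with probability at least $1-de^{-t}$,

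$$\lambda_{\max}(X)\le\mathbb E\lambda_{\max}(G)+C\big(\sigma_*\sqrt t+Rt+(Rt)^{1/2}\phi^{1/2}\big).\tag{2}$$

His theorem has explicit constants and needs only a one-sided bound on the summands. It does not address gaps inside the spectrum. Further improvements of universality are announced, without a statement, in [BKNPW].

### The result

For $t>0$, set $\ell(t)=\log\big(e+\sigma/(R\sqrt t)\big)$ and

$$\varepsilon(t)=\sigma_*\sqrt t+Rt+\min\Big\{(Rt)^{1/2}\phi^{1/2},\ (Rt)^{2/3}\big(\phi\,\ell(t)\big)^{1/3}\Big\}.$$

**Theorem 1.** *For every coupling of $X$ and $G$ and every $t>0$,*

$$\mathbb P\big[d_H(\operatorname{sp}X,\operatorname{sp}G)>C\varepsilon(t)\big]\le de^{-t}.$$

*Moreover, $\mathbb E\,d_H(\operatorname{sp}X,\operatorname{sp}G)\le C\varepsilon(\log d)$. If each $Z_i$, $i\ge1$, is symmetrically distributed, then $\ell(t)$ may be replaced by $1$.*

The theorem improves the known results in three ways.

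1. **The exponent of $R$ rises from $1/3$ to $2/3$**, up to the factor $\ell^{1/3}$. This also passes the exponent $1/2$ in (2), so the bound is new even for the upper tail of $\lambda_{\max}(X)$ or $\|X\|$.
2. **There is no loss in any regime.** Up to constants, $\varepsilon(t)$ never exceeds the error in (2). It also never exceeds the error in (1), because for $t\ge\log d$,
$$(Rt\phi)^{1/2}\le C(Rt)^{1/4}\big(R^{1/3}\sigma^{2/3}t^{2/3}\big)^{3/4}.$$
3. **The range of universality is larger.** When $\phi\asymp\sigma$ and $\sigma_*\sqrt{\log d}=o(\sigma)$, the spectra agree to within $o(\sigma)$ as soon as $R\log d=o(\sigma)$. The bound (1) requires $R\log^2d=o(\sigma)$.

For example, let $Z_0$ be arbitrary. Let $X-Z_0$ have independent centered entries of variance $1/D$ and size $O(D^{-1/2})$ on the edges of a $D$-regular graph, where $D\ge\max\{2,\log^2d\}$. Then $\phi=O(1)$ by [BaH]. The bound on the expected Hausdorff distance improves from $D^{-1/6}(\log d)^{2/3}$ to $D^{-1/3}(\log d)^{2/3}(\log D)^{1/3}$.

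I do not know whether the exponent $2/3$ is optimal.

### Method and credits

Section 4 shows that models with three matching moments have spectra within order $R^{2/3}$. The main difficulty is then the third moment, which we transfer to a compound Poisson matrix. A Poisson matrix and its Gaussian model act on the same Fock space, where they differ by an explicit operator $\Lambda$. On states with $k$ particles, the trivial bound for $\Lambda$ is $Rk$. Section 5 improves this to about $R\sqrt{k\log d}$ on the states that occur. This gives one spectral inclusion. The other follows by cancelling the third moment with a reflected Poisson matrix.

The Fock representation is classical [HP], and it is used for Gaussian norm bounds in [BKNPW]. Moment matching goes back to Lindeberg; see [TV] for random matrices. Lemma 9 uses the mistake bound for matrix multiplicative weights [TRW, ACHKN]. Lemma 10 uses the wave equation technique of [CGT].

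Gaussian concentration and the Gaussian Poincaré and log-Sobolev inequalities can be found in [BLM]. The inequalities of Weyl and Golden–Thompson and the Daleckii–Krein formula can be found in [Bh].

## 2. Gaussian and Poisson matrices on one Hilbert space

We write $|M|$ for the Hilbert–Schmidt norm of a matrix and $\operatorname{sinc}x=(\sin x)/x$. The letter $A$ denotes a deterministic Hermitian matrix. The numbers $\sigma,\sigma_*,\phi,R$ are used only as upper bounds for the corresponding parameters. We assume that the $Z_i$ take finitely many values; Section 3 removes this assumption.

Let $\mu=\sum_{i\ge1}\operatorname{law}(Z_i)$, with atoms $B_x$ of mass $\mu_x$, for $x\in\mathcal X$. Then $\sum_x\mu_xB_x=0$. For $\eta\ge0$, put

$$\nu_x=\eta\mu_x,\qquad \phi_\eta=\sqrt\eta\,\phi,\qquad s_\eta=\sqrt\eta\,\sigma_*,$$

and define

$$G_\eta=\sum_x\sqrt{\nu_x}\,g_xB_x,\qquad P_\eta=\sum_x(y_x-\nu_x)B_x,\qquad X_\eta=\sum_{i\ge1}\xi_iZ_i\quad(\eta\le1).$$

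Here $g_x\sim N(0,1)$, $y_x\sim\operatorname{Poisson}(\nu_x)$ and $\xi_i\sim\operatorname{Bernoulli}(\eta)$ are independent of each other and of the $Z_i$. The three matrices have the same covariance. In law, $X=Z_0+X_1$ and $G=Z_0+G_1$. Terms in a sum of such matrices are independent unless stated otherwise. The map $g\mapsto G_\eta$ is $s_\eta$-Lipschitz in operator norm.

Fix $\eta>0$. Let $\mathcal H=\ell^2(\mathbb N_0^{\mathcal X};M_d(\mathbb C))$, with norm $\|\psi\|_2^2=\sum_{\mathbf n}|\psi(\mathbf n)|^2$. We view $\mathbf n$ as a configuration with $n_x$ particles of label $x$. Define

$$(a_x\psi)(\mathbf n)=\sqrt{n_x+1}\,\psi(\mathbf n+e_x),\qquad N=\sum_xa_x^*a_x.$$

Thus $N$ counts particles. Let $\Omega\in\mathcal H$ equal the identity matrix at $\mathbf n=0$ and vanish elsewhere, so that $\|\Omega\|_2^2=d$. With matrices acting on the left, put

$$W=\sum_x\sqrt{\nu_x}B_x(a_x+a_x^*),\qquad \Lambda=\sum_xB_xa_x^*a_x,\qquad H_0=A+W,\qquad H_1=H_0+\Lambda.$$

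The operator $\Lambda$ commutes with $N$, and $\|\Lambda\psi\|_2\le R\|N\psi\|_2$. There are two standard unitary identifications of $\mathcal H$ with a space of matrix-valued functions. In both, $\Omega$ is the constant identity matrix.

* **Gaussian picture.** Normalized Hermite polynomials identify $\mathcal H$ with $L^2(g;M_d)$. Then $a_x=\partial/\partial g_x$ and $a_x+a_x^*=g_x$. Hence $H_0$ is multiplication by $A+G_\eta$.
* **Poisson picture.** Normalized Charlier polynomials identify $\mathcal H$ with $L^2(y;M_d)$. Then $a_xF(y)=\sqrt{\nu_x}\,(F(y+e_x)-F(y))$, and the three-term recurrence reads $y_x-\nu_x=\sqrt{\nu_x}(a_x+a_x^*)+a_x^*a_x$. Hence $H_1$ is multiplication by $A+P_\eta$.

Each $H_j$ changes the particle number by at most one and has norm growing at most linearly in it. Finitely supported vectors are therefore analytic vectors. By Nelson's theorem [RS, Theorem X.39], $H_0$ and $H_1$ are essentially self-adjoint on these vectors, so their closures are the multiplication operators above. The identity $H_1=H_0+\Lambda$ holds on $\operatorname{Dom}N$.

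**Lemma 2.** *For finitely supported $\psi$, we have $\|W\psi\|_2\le\phi_\eta\|\psi\|_2+3s_\eta\|(N+1)^{1/2}\psi\|_2$.*

*Proof.* Let $Y=(\|G_\eta\|-\phi_\eta)_+/s_\eta$. Gaussian concentration gives $\mathbb Ee^{Y^2/4}\le2$. For $\|\psi\|_2=1$, the entropy inequality and the log-Sobolev inequality give

$$\tfrac14\mathbb E[Y^2|\psi|^2]\le\operatorname{Ent}(|\psi|^2)+\log2\le2\langle\psi,N\psi\rangle+\log2.$$

Now use $\|G_\eta\|\le\phi_\eta+s_\eta Y$. ∎

**Lemma 3.** *Let $H\in\{H_0,H_1\}$, $T>0$ and $k\ge\max\{2,T\phi_\eta,T^2s_\eta^2\}$. For real $0\le m\le k$ and $\tau\in\mathbb R$,*

$$\|(N+k)^me^{i\tau H}\psi\|_2\le e^{16m|\tau|/T}\|(N+k)^m\psi\|_2.\tag{3}$$

*With $C_0=e^{36}$, we have for $|\tau|\le T$*

$$\|N1_{N>C_0k}\,e^{i\tau H}\Omega\|_2\le\sqrt d\,e^{-k}.\tag{4}$$

*Proof.* Let $w=(\min\{N,J\}+k)^m$ for an integer $J$. This is an invertible finite-rank perturbation of a scalar, and it preserves $\operatorname{Dom}H$.

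The operator $H$ is block tridiagonal in the particle number. By Lemma 2, its blocks between levels $j$ and $j+1$ have norm at most $\phi_\eta+3s_\eta\sqrt{j+1}\le4(j+k)/T$. The ratios of the values of $w$ on these two levels differ from $1$ by at most $2m/(j+k)$. Hence $\|wHw^{-1}-H\|\le16m/T$, and therefore $\|we^{i\tau H}w^{-1}\|\le e^{16m|\tau|/T}$. Letting $J\to\infty$ proves (3).

Taking $m=k$ bounds the left side of (4) by $(C_0k)^{1-k}e^{16k}k^k\sqrt d\le\sqrt d\,e^{-k}$. ∎

**Lemma 4.** *Let $\eta\le1$ and let $t\ge\log d$ be an integer. Each of $\|X_\eta\|$ and $\|G_\eta\|$ is at most $C(\phi_\eta+s_\eta\sqrt t+Rt)$ with probability at least $1-e^{-t}$.*

*Proof.* By Lemma 2,

$$\mathbb E\operatorname{Tr}P_\eta^{2t}=\|(W+\Lambda)^t\Omega\|_2^2\le d\,(\phi_\eta+3s_\eta\sqrt t+Rt)^{2t}.$$

The same bound holds for $G_\eta$.

Choose $\eta'\le\eta$ with $1-e^{-\eta'}=\eta/2$. In law, $P_{\eta'}=\sum_i\sum_{j\le M_i}Z_{ij}$, where the $M_i$ are independent $\operatorname{Poisson}(\eta')$ variables and the $Z_{ij}$ are independent copies of $Z_i$. Its conditional expectation given $(M_i,Z_{i1})_i$ has the law of $X_{\eta/2}$. Also, $X_\eta$ is a sum of two dependent copies of $X_{\eta/2}$. The inequalities of Jensen, Minkowski and Markov finish the proof. ∎

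## 3. Reduction to one replacement step

Define

$$\operatorname{gap}(M)=\operatorname{dist}(0,\operatorname{sp}M),\qquad u(M)=\min\{1,\operatorname{gap}(M)\}^2,\qquad \mathcal L_\beta(Y)=\frac1\beta\log\mathbb Ee^{\beta u(Y)}.$$

By Weyl's inequality, $\operatorname{gap}$ is $1$-Lipschitz and $u$ is $2$-Lipschitz. The quantity $\mathcal L_\beta$ is nondecreasing in $\beta$. Gaussian concentration gives

$$|\mathcal L_\beta(A+G_\eta)-\mathbb Eu(A+G_\eta)|\le2|\beta|s_\eta^2.\tag{5}$$

**Proposition 5.** *There is a universal $c_0\in(0,1/2)$ with the following property. Let $t\ge\log(2d)$ be an integer, let $\ell=\ell(t)$, and suppose that*

$$0<\eta\le\tfrac13,\qquad \phi\le d,\qquad e^{-t}\le\delta\le c_0,\qquad s_\eta\sqrt t\le\delta.$$

*Suppose also that one of the following holds:*

* *(I) $Rt(\phi_\eta+1)\le\delta^2$;*
* *(II) $(Rt)^2(\phi_\eta+1)\ell\le\delta^3$;*
* *(III) $(Rt)^2(\phi_\eta+1)\le\delta^3$, and the summands are symmetrically distributed.*

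*Then for every $A$ and for $\beta=\pm t$,*

$$\big|\mathcal L_\beta(A+X_{1-2\eta}+G_{2\eta})-\mathcal L_\beta(A+X_{1-3\eta}+G_{3\eta})\big|\le C\delta.$$

*Proof of Theorem 1 from Proposition 5.* Let $\kappa\le c_0$ be a small universal constant, and let $t\ge\log(2d/\kappa^2)$ be an integer. Rescale $X$ and $G$ so that $\varepsilon(t)=\kappa^2$. Then $\phi\le d\sigma_*\le d$.

Put $\eta_j=\frac13(\frac23)^j$ and $\delta_j=\kappa\eta_j^{1/6}$. Let $J\ge0$ be the first index with $\phi_{\eta_J}<\kappa$. For $j<J$,

$$\delta_j\ge\kappa\sqrt{\eta_j}\ge\kappa^2/d\ge e^{-t},\qquad s_{\eta_j}\sqrt t\le\delta_j,\qquad \phi_{\eta_j}+1\le2\sqrt{\eta_j}\,\phi/\kappa.$$

By the normalization, either $Rt\phi\le\kappa^4$ or $(Rt)^2\phi\ell\le\kappa^6$, with $\ell$ replaced by $1$ in the symmetric case. So Proposition 5 applies to every $(\eta_j,\delta_j)$ with $j<J$.

Let $\tilde X=X_{1-3\eta_J}+G_{3\eta_J}$. Since $3\eta_0=1$, $3\eta_{j+1}=2\eta_j$ and $\sum_j\delta_j\le C\kappa$, summing over $j$ and using (5) gives

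$$|\mathcal L_{\pm t}(A+\tilde X)-\mathbb Eu(A+G_1)|\le C\kappa.$$

By Markov's inequality, $|u(A+\tilde X)-\mathbb Eu(A+G_1)|\le C\kappa+\frac18$ with probability at least $1-2e^{-t/8}$.

The summands omitted from $X_{1-3\eta_J}$ form a copy of $X_{3\eta_J}$. Thus Lemma 4 gives $\|X_1-\tilde X\|\le C\kappa$ with probability at least $1-2e^{-t}$. For small $\kappa$, using (5) and Lemma 4 once more, both $Y=X_1$ and $Y=G_1$ satisfy

$$\mathbb P\big[|u(A+Y)-\mathbb Eu(A+G_1)|>\tfrac14\big]\le4e^{-t/8},\qquad \mathbb P[\|Y\|>Cd]\le e^{-t}.\tag{6}$$

For general summands, replace each $Z_i$ by its conditional expectations on finite $\sigma$-fields increasing to $\sigma(Z_i)$. In the symmetric case, use partitions invariant under $Z\mapsto-Z$. This decreases the covariance, so by Jensen's inequality $\sigma,\sigma_*,\phi,R$ remain upper bounds. The approximating sums and their Gaussian models converge in law. Hence (6) holds in general.

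Apply (6) with $A=Z_0-\lambda$ for each integer $\lambda$ within distance $Cd+1$ of $\operatorname{sp}Z_0$. There are $O(d^2)$ such integers. Outside an event of probability $Cd^2e^{-t/8}$, both spectra lie within $Cd$ of $\operatorname{sp}Z_0$, and $|u(X-\lambda)-u(G-\lambda)|\le\frac12$ for all these $\lambda$.

In that case, let $z\in\operatorname{sp}X$ and let $\lambda$ be a nearest integer. Then $u(X-\lambda)\le\frac14$, so $u(G-\lambda)<1$, and $\operatorname{dist}(z,\operatorname{sp}G)\le\frac32$. The same holds with $X$ and $G$ exchanged. Undoing the scaling,

$$\mathbb P\big[d_H(\operatorname{sp}X,\operatorname{sp}G)>\tfrac32\kappa^{-2}\varepsilon(t)\big]\le Cd^2e^{-t/8}.$$

Note that $\varepsilon(at)\le a\varepsilon(t)$ for $a\ge1$. For real $t_0\ge\log d$, taking $t=\lceil C't_0\rceil$ with a large universal $C'$ gives the tail bound at $t_0$. For $t_0<\log d$ the bound is trivial. Finally, $\mathbb P[d_H>Ca\,\varepsilon(\log d)]\le2^{1-a}$ for $a\ge1$, which gives the expectation bound. ∎

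**Standing notation.** From now on we assume the hypotheses of Proposition 5, and put

$$T=t/\delta,\qquad k=T(\phi_\eta+1),\qquad \rho=RT.$$

The inequalities in (I), (II) and (III) become $\rho k\le t$, $\rho^2k\ell\le t$ and $\rho^2k\le t$, respectively. In every case,

$$2\le t,\qquad T^2s_\eta^2\le t,\qquad t/c_0\le T\le k\le e^{3t},\qquad \rho^2\le c_0.\tag{7}$$

In particular, Lemma 3 applies to $(T,k)$. The constants $C$ below do not depend on $c_0$.

## 4. Moment matching after Gaussian smoothing

Let $f(x)=e^{-Tx^2}+e^{-T}$ and $\Phi(M)=\operatorname{Tr}f(M)$. Then

$$|f^{(m)}|\le C_mT^mf,\qquad e^{-Tu}\le\Phi\le2de^{-Tu},\qquad \Phi\ge de^{-T}.\tag{8}$$

For the first bound, use $|f^{(m)}(x)|\le C_mT^m(1+|x|)^me^{-Tx^2}$ for $m\ge1$, and consider $|x|\le1$ and $|x|>1$ separately.

In an eigenbasis of $M$, with eigenvalues $\lambda_a$, define a nonnegative quadratic form on Hermitian matrices by

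$$\mathcal E_M(Z)=\sum_{a,b}\frac{f(\lambda_a)\,|Z_{ab}|^2}{T^{-2}+(\lambda_a-\lambda_b)^2}.$$

We write $D^m\Phi(M)[Z]$ for the $m$th derivative in direction $Z$.

**Lemma 6.** *Let $r=T\|Z\|$. Then $\mathcal E_M(Z)\le r^2\Phi(M)$, and*

$$|D^m\Phi(M)[Z]|\le\begin{cases}Cr^{m-1}\sqrt{\Phi(M)\mathcal E_M(Z)},&m=1,2,\\ Cr^{m-2}\mathcal E_M(Z),&m=3,4.\end{cases}$$

*If $V$ is Hermitian and $T\|V\|\le1$, then $\Phi(M+V)\asymp\Phi(M)$ and*

$$\mathcal E_{M+V}(Z)\le C\mathcal E_M(Z)+Cr^2\mathcal E_M(V).$$

*Proof.* Replace $M,Z,V$ by $TM,TZ,TV$, and $f$ by $f(\cdot/T)$. We may then take $T=1$ and use only $|f^{(m)}|\le C_mf$. In particular, $f(x)\asymp f(x')$ for $|x-x'|\le1$, so Weyl's inequality gives $\Phi(M+V)\asymp\Phi(M)$. The bound on $\mathcal E_M(Z)$ follows from $\sum_b|Z_{ab}|^2\le r^2$. The case $m=1$ is Cauchy–Schwarz applied to $\sum_af'(\lambda_a)Z_{aa}$.

*Localization.* Choose a smooth $\theta\ge0$, supported in $(-1,1)$, whose translates $\theta_j=\theta(\cdot-j)$, $j\in\mathbb Z$, sum to $1$. Put $\Pi_j=1_{[j-1,j+1]}(M)$ and $S_j=(M-j-i)^{-1}$. Comparing entries gives

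$$\mathcal E_M(Z)\asymp\sum_jf(j)|S_jZ\Pi_j|^2\asymp\sum_jf(j)|S_jZ\theta_j(M)|^2,\qquad \Phi(M)\asymp\sum_jf(j)|\Pi_j|^2.\tag{9}$$

Apply the Helffer–Sjöstrand formula [D, §2.2] with an almost analytic extension of order four. It gives a complex measure $\zeta_j$ on $\{|\operatorname{Re}w-j|\le1,\ 0<|\operatorname{Im}w|\le1\}$ such that

$$(f\theta_j)'(x)=\int\frac{d\zeta_j(w)}{w-x}\quad(x\in\mathbb R),\qquad \int|\operatorname{Im}w|^{-4}\,d|\zeta_j|\le Cf(j).$$

With $\mathcal R=(w-M)^{-1}$, it follows for $2\le m\le4$ that

$$D^m\operatorname{Tr}(f\theta_j)(M)[Z]=(m-1)!\int\operatorname{Tr}(Z\mathcal R)^m\,d\zeta_j(w).$$

If every $\mathcal R$ is replaced by $\mathcal R'=(1-\Pi_j)\mathcal R$, the integral vanishes. Indeed, it becomes a linear combination of divided differences of $(f\theta_j)'$ at points outside its support. By telescoping, $\operatorname{Tr}(Z\mathcal R)^m-\operatorname{Tr}(Z\mathcal R')^m$ is a sum of $m$ terms

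$$\operatorname{Tr}\big[\mathcal R\,\Pi_jZY_1Z\cdots Y_{m-1}Z\Pi_j\big],\qquad Y_l\in\{\mathcal R,\mathcal R'\}.$$

For real $x$ we have $|x-j-i|\le4|x-w|/|\operatorname{Im}w|$. Therefore $|\Pi_jZY_l|$ and $|Y_lZ\Pi_j|$ are at most $4|S_jZ\Pi_j|/|\operatorname{Im}w|$. Each term above is consequently bounded by

$$C|\operatorname{Im}w|^{-m}r^{m-2}|S_jZ\Pi_j|^2\quad(m=3,4),\qquad C|\operatorname{Im}w|^{-2}r\,|\Pi_j|\,|S_jZ\Pi_j|\quad(m=2).$$

Integrate, sum over $j$, and use (9) and Cauchy–Schwarz. This proves the derivative bounds.

*Stability.* By the Daleckii–Krein formula, $D\theta_j(M)[V]$ has entries $\theta_j[\lambda_a,\lambda_b]V_{ab}$, where the brackets denote a divided difference. Hence

$$\sum_jf(j)|D\theta_j(M)[V]|^2\le C\mathcal E_M(V).$$

Also, $\|(M+sV-j-i)^{-1}S_j^{-1}\|\le2$ for $0\le s\le1$. Write $\theta_j(M+sV)-\theta_j(M)$ as the integral of its derivative and use (9). This gives

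$$\mathcal E_{M+sV}(Z)^{1/2}\le C\mathcal E_M(Z)^{1/2}+C\|Z\|\int_0^s\mathcal E_{M+s'V}(V)^{1/2}\,ds'.$$

For $Z=V$, Gronwall's inequality yields $\mathcal E_{M+sV}(V)\le C\mathcal E_M(V)$. Substituting this back proves the claim for general $Z$. ∎

The trivial bound on $\sum_x\nu_x\mathcal E_M(B_x)/\Phi(M)$ is $\eta\sigma^2T^2$. Gaussian averaging reduces it to $Ck$, which is linear in $T$.

**Lemma 7.** *For every $A$,*

$$\sum_x\nu_x\,\mathbb E\,\mathcal E_{A+G_\eta}(B_x)\le Ck\,\mathbb E\Phi(A+G_\eta).$$

*Proof.* The function $f$ is the sum of the squares of $e^{-Tx^2/2}$ and $e^{-T/2}$. Let $h$ be either of these, and put $h_\tau(x)=h(x)e^{i\tau x}$. For $\tau$ uniform on $[-T,T]$,

$$\mathbb E_\tau|h_\tau(a)-h_\tau(b)|^2\ge\big(1-|\operatorname{sinc}T(a-b)|\big)h(a)^2\ge\frac{c\,h(a)^2(a-b)^2}{T^{-2}+(a-b)^2}.$$

The Daleckii–Krein formula therefore gives $\mathcal E_M(Z)\le C\sum_h\mathbb E_\tau|Dh_\tau(M)[Z]|^2$.

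Let $\psi=h_\tau(H_0)\Omega$. In the Gaussian picture,

$$\sum_x\nu_x\mathbb E|Dh_\tau(A+G_\eta)[B_x]|^2=\|N^{1/2}\psi\|_2^2,\qquad \|\psi\|_2^2\le\mathbb E\Phi(A+G_\eta).$$

By (8), it suffices to show for $|\tau|\le T$ that

$$\|N^{1/2}\psi\|_2^2\le Ck\big(\|\psi\|_2^2+de^{-T}\big).\tag{10}$$

By (3), $\|N^{1/2}e^{isH_0}\Omega\|_2\le e^{8|s|/T}\sqrt{kd}$ for every real $s$. This proves (10) for the constant $h$.

For the other choice, $\psi=\mathbb E_\xi\, e^{i(\tau+\sqrt T\xi)H_0}\Omega$ with $\xi\sim N(0,1)$. On $\{|\xi|\le3\sqrt T\}$, apply (4) with $(4T,16k)$ in place of $(T,k)$. On the complement, use the preceding bound. We get

$$\|N^{1/2}1_{N>16C_0k}\psi\|_2\le\sqrt d\,e^{-16k}+\sqrt{kd}\;\mathbb E\big[e^{8+8|\xi|/\sqrt T}1_{|\xi|>3\sqrt T}\big]\le C\sqrt{kd}\,e^{-T}.$$

The levels $N\le16C_0k$ contribute at most $Ck\|\psi\|_2^2$ to (10). ∎

For $p\in[0,1]\times[0,\infty)^3$, let

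$$Y_p=A+X_{p_1}+P_{p_2}-P'_{p_3}+G_{p_4},$$

where $P'$ denotes an independent copy of $P$.

**Lemma 8.** *Suppose $\max_j|p_j-p'_j|\le2\eta$ and $\sum_jp_j=\sum_jp'_j$. Then for $\beta=\pm t$,*

$$|\mathcal L_\beta(Y_p+G_\eta)-\mathcal L_\beta(Y_{p'}+G_\eta)|\le C(\delta+\rho k/T).$$

*One may replace $\rho$ by $\rho^2$ if also $p_1+p_2-p_3=p_1'+p_2'-p_3'$, or if the summands are symmetrically distributed.*

*Proof.* Put $\bar\Phi(M)=\mathbb E\Phi(M+G_\eta)$ and $\bar{\mathcal E}_M=\mathbb E\mathcal E_{M+G_\eta}$. Let $\alpha=-\beta/T$, so $|\alpha|\le1$, and define

$$\Psi=\bar\Phi^{\alpha},\qquad F(p)=\mathbb E\Psi(Y_p).$$

By (8), (5) and (7),

$$\beta^{-1}\log\Psi(M)=\mathcal L_{-T}(M+G_\eta)+O(\delta)=\mathcal L_\beta(M+G_\eta)+O(\delta),$$

uniformly in $M$. Hence

$$\beta^{-1}\log F(p)=\mathcal L_\beta(Y_p+G_\eta)+O(\delta).\tag{11}$$

Define the quadratic form $\Theta_M(Z)=|\alpha|\Psi(M)\bar{\mathcal E}_M(Z)/\bar\Phi(M)$. With $r=T\|Z\|$ and $T\|V\|\le1$, we claim that

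$$|D^m\Psi(M)[Z]|\le Cr^{m-2}\Theta_M(Z)\qquad(m=3,4),\tag{12}$$

$$\Theta_{M+V}(Z)\le C\Theta_M(Z)+Cr^2\Theta_M(V),\tag{13}$$

$$\int\Theta_M(Z)\,\mu(dZ)\le C|\alpha|k\,\Psi(M)/\eta.\tag{14}$$

By Cauchy–Schwarz, Lemma 6 holds for $\bar\Phi$ and $\bar{\mathcal E}$. This gives (13), and Lemma 7 gives (14).

For (12), let $\chi=\bar{\mathcal E}_M(Z)/\bar\Phi(M)\le r^2$. The chain rule writes $D^m\Psi/\Psi$ as a sum of products $\prod_{l=1}^j(D^{m_l}\bar\Phi/\bar\Phi)$, with $\sum_l m_l=m$ and coefficients $O(|\alpha|)$. For $j=1$, Lemma 6 gives the required bound. For $j\ge2$, each factor is at most $Cr^{m_l-1}\sqrt\chi$ in absolute value. The product is then at most $Cr^{m-j}\chi^{j/2}\le Cr^{m-2}\chi$. This proves (12).

The function $\Psi$ and its first four derivatives are bounded, so we may differentiate $F$ under the expectation. Write $Y=Y_p$ and

$$I_m=\frac1{m!}\,\mathbb E\int D^m\Psi(Y)[Z]\,\mu(dZ),\qquad Q=|\alpha|kF(p)/\eta.$$

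By (12) and (14), $|I_3|\le C\rho Q$. For symmetric summands, $I_3=0$. We claim that

$$\nabla F(p)=(I_2+I_3,\ I_2+I_3,\ I_2-I_3,\ I_2)+O(\rho^2Q).\tag{15}$$

The fourth coordinate is the heat equation. The second and third coordinates equal $\mathbb E\int(\Psi(Y\pm Z)-\Psi(Y))\,\mu(dZ)$. Expand to third order. The linear term vanishes because $\int Z\,d\mu=0$, and (12)–(14) bound the remainder.

For the first coordinate, put $V_i=\xi_iZ_i$ and $Y^i=Y-V_i$, and let $Z_i'$ be an independent copy of $Z_i$. Set $b_i=\mathbb E\Theta_{Y^i}(Z_i')$, so that $\mathbb E\Theta_{Y^i}(V_i)\le b_i$. Then

$$\partial_1F=\sum_i\mathbb E[\Psi(Y^i+Z_i')-\Psi(Y^i)]=\sum_i\Big(\sum_{m=2}^3\frac1{m!}\mathbb ED^m\Psi(Y^i)[Z_i']+O(\rho^2b_i)\Big).$$

Now replace $Y^i$ by $Y=Y^i+V_i$ in these derivatives. For $m=2$, the term linear in $V_i$ has mean zero. The errors therefore involve only the mixed derivatives

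$$D^4\Psi(Y^i+sV_i)[V_i,V_i,Z_i',Z_i'],\qquad D^4\Psi(Y^i+sV_i)[V_i,Z_i',Z_i',Z_i'],\qquad 0\le s\le1.$$

These are fixed linear combinations of the fourth derivatives in the directions $Z_i'+jV_i$, $0\le j\le4$. By (12) and (13), the replacement costs $O(\rho^2b_i)$.

Applying (13) twice gives $b_i\le C\,\mathbb E\Theta_Y(Z_i')+C\rho^2b_i$. For small $c_0$ the last term can be absorbed, and (14) yields $\sum_ib_i\le CQ$. This proves (15).

Integrate $\nabla\log F$ along the segment from $p$ to $p'$. The terms $I_2$ cancel, so $|\log F(p)-\log F(p')|\le C|\alpha|\rho k$. Under either additional assumption the terms $I_3$ disappear too, and $\rho$ becomes $\rho^2$. Conclude by (11), since $|\alpha/\beta|=1/T$. ∎

## 5. A one-sided comparison for Poisson matrices

In this section we assume (II), that is, $\rho^2k\ell\le t$. Write $\psi_\tau=e^{i\tau H_1}\Omega$.

### The operator $\Lambda$ is small on $\psi_\tau$

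**Lemma 9.** *There is a universal $C_1$ with the following property. If $\Gamma$ is the projection onto the configurations with $\|\sum_xn_xB_x\|>C_1\delta$, then*

$$\|\Lambda\Gamma\psi_\tau\|_2\le\delta e^{-5t}\qquad(|\tau|\le T).$$

*Proof.* Fix $0<r\le R$. Put $b=tR^2/r^2$ and $L=\lceil60\ell b\rceil$. Let $\mathcal B\subset\mathcal X^L$ consist of the tuples $\mathbf x$ for which some unit vector $v$ satisfies $\langle v,B_{x_j}v\rangle\ge r$ for every $j$. This set is invariant under permutations.

Let $w_r$ be the sum of $|\psi_\tau(\mathbf n)|^2$ over configurations containing $L$ distinct particles whose labels form a tuple in $\mathcal B$. The operator $a_{x_L}^*\cdots a_{x_1}^*a_{x_1}\cdots a_{x_L}$ counts ordered tuples of distinct particles with labels $\mathbf x$. Hence

$$w_r\le\frac1{L!}\sum_{\mathbf x\in\mathcal B}\|a_{x_1}\cdots a_{x_L}\psi_\tau\|_2^2.\tag{16}$$

*Step 1: ordered products.* Work in the Poisson picture, with $M=A+P_\eta$. For $I\subset\{1,\dots,L\}$, put $B_I=\sum_{j\in I}B_{x_j}$ and

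$$F_I(\tau)=\sum_{J\subset I}(-1)^{|I\setminus J|}e^{i\tau(M+B_J)}.$$

Then $a_{x_1}\cdots a_{x_L}\psi_\tau=\sqrt{\nu_{\mathbf x}}\,F_{\{1,\dots,L\}}(\tau)$, where $\nu_{\mathbf x}=\prod_j\nu_{x_j}$. Differentiation gives

$$F_I'=i(M+B_I)F_I+i\sum_{j\in I}B_{x_j}F_{I\setminus\{j\}},\qquad F_I(0)=0\quad(I\ne\emptyset).$$

Solving these equations recursively, we obtain

$$F_{\{1,\dots,L\}}(\tau)=(i\tau)^L\,\mathbb E_{\pi,s}V_s(x_{\pi(1)},\dots,x_{\pi(L)}).$$

Here $\pi$ is a uniform permutation, $s$ is uniform on the simplex $\{s_j\ge0,\ s_0+\dots+s_L=1\}$, and

$$V_s(\mathbf x)=U_LB_{x_L}\cdots U_1B_{x_1}U_0,\qquad U_j=e^{i\tau s_j(M+B_{x_1}+\dots+B_{x_j})}.$$

The unitary $U_j$ does not depend on $x_{j+1},\dots,x_L$. By (16), Jensen's inequality and the permutation invariance of $\mathcal B$,

$$w_r\le\frac{T^{2L}}{L!}\sup_{M,s}\sum_{\mathbf x\in\mathcal B}\nu_{\mathbf x}|V_s(\mathbf x)|^2.\tag{17}$$

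*Step 2: a mistake bound.* Let $\gamma=r/(4R^2)$. Read an arbitrary tuple $x_1,\dots,x_L$ in order, starting from the matrix $S=0$. At step $j$, form $\varrho=e^{\gamma S}/\operatorname{Tr}e^{\gamma S}$. If $\operatorname{Tr}(\varrho B_{x_j})<r/2$, call the step a *mistake* and add $B_{x_j}$ to $S$. Otherwise leave $S$ unchanged.

By the Golden–Thompson inequality, a mistake multiplies $\operatorname{Tr}e^{\gamma S}$ by at most

$$\operatorname{Tr}(\varrho e^{\gamma B_{x_j}})\le1+\gamma r/2+\gamma^2R^2\le e^{3\gamma r/4}.$$

If $\mathbf x\in\mathcal B$ produces $m$ mistakes, the final $S$ satisfies $\lambda_{\max}(S)\ge mr$. Thus $e^{\gamma mr}\le de^{3\gamma mr/4}$, and so $m\le16R^2(\log d)/r^2\le16b$.

*Step 3: summing over tuples.* Fix $x_1,\dots,x_{j-1}$, and hence $\varrho$. By convexity, $\sum_x\nu_x(\operatorname{Tr}\varrho B_x)^2\le s_\eta^2$. The labels that would not be mistakes therefore have total $\nu$-mass at most $4s_\eta^2/r^2$.

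Give a label weight $\omega_x=e^{-2\ell}$ if it would be a mistake, and $\omega_x=1$ otherwise. For every matrix $V$,

$$T^2\sum_x\nu_x\omega_x|B_xV|^2\le\Big(e^{-2\ell}T^2\sigma^2+\frac{4T^2s_\eta^2R^2}{r^2}\Big)|V|^2\le5b\,|V|^2.$$

Here we used (7) and $T^2\sigma^2\le\sigma^2/R^2\le te^{2\ell}$.

By Step 2, the product of the weights along any tuple in $\mathcal B$ is at least $e^{-32\ell b}$. Insert these weights in (17) and extend the sum to all tuples. Then sum successively over $x_L,x_{L-1},\dots,x_1$, discarding the leftmost unitary each time. The result is

$$w_r\le d\,e^{32\ell b}\,\frac{(5b)^L}{L!}\le d\,e^{32\ell b}\Big(\frac{5eb}{L}\Big)^L\le e^{t+32\ell b-L}\le e^{-27b}.$$

*Step 4: combining scales.* The same bound holds with $-B_x$ in the definition of $\mathcal B$ and in Step 2. Sum over both signs and over $r=2^{-j}R$, $j\ge0$. Outside a set of configurations of total $|\psi_\tau|^2$-mass at most $e^{-24t}$, we obtain

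$$\sum_xn_x1_{\{|\langle v,B_xv\rangle|\ge r\}}\le C\ell tR^2/r^2\qquad\text{for all unit }v\text{ and all }r>0.$$

If such a configuration has at most $C_0k$ particles, then

$$\Big\|\sum_xn_xB_x\Big\|\le\int_0^\infty\min\{C_0k,\ C\ell tR^2/r^2\}\,dr\le C_1R\sqrt{k\ell t}\le C_1\delta.$$

The last step is exactly (II). Consequently, by (4),

$$\|\Lambda\Gamma\psi_\tau\|_2\le R\|N\Gamma\psi_\tau\|_2\le R\big(\sqrt d\,e^{-k}+C_0ke^{-12t}\big).$$

Since $R\le\rho\delta$, (7) shows that this is at most $\delta e^{-5t}$ for small $c_0$. ∎

### The vector $\psi_\tau$ stays near typical Gaussian configurations

Although $\psi_\tau$ is defined by the Poisson operator, we now view it in the Gaussian picture.

**Lemma 10.** *Let $\bar m=\mathbb E\operatorname{gap}(A+G_\eta)$. There is a universal $C_2$ such that the set $E=\{g:\operatorname{gap}(A+G_\eta)<\bar m-C_2\delta\}$ satisfies*

$$\|1_E\psi_\tau\|_2\le e^{-5t}\qquad(|\tau|\le T).$$

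*Proof.* We use finite propagation speed for the wave equation associated with $N=-\Delta+g\cdot\nabla$ (see [CGT, S]). It states that if an $L^2$ function is supported in a closed set $K$, then its image under $\cos(s\sqrt N)$ is supported within Euclidean distance $|s|$ of $K$.

Take $K=\{g:\operatorname{gap}(A+G_\eta)\ge\bar m-6\delta\}$. Gaussian concentration and $s_\eta\sqrt t\le\delta$ give $\mathbb P[g\notin K]\le e^{-18t}$. Put

$$m=\lceil2e^{18}\rho k\rceil+9t,\qquad \Omega'=\operatorname{sinc}\big(\sqrt{N/k}\big)^{2m}(1_K\Omega).$$

For small $c_0$, (7) gives $m\le k$. Since $N\Omega=0$ and $|\operatorname{sinc}z|\le\min\{1,1/|z|\}$, the spectral theorem gives

$$\|\Omega-\Omega'\|_2\le\sqrt d\,e^{-9t},\qquad \|(N+k)^m\Omega'\|_2\le(2k)^m\sqrt d.\tag{18}$$

The function $\operatorname{sinc}(z/\sqrt k)^{2m}$ is an average of functions $\cos(sz)$ with $|s|\le2m/\sqrt k$. Thus $\Omega'$ is supported within distance

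$$2m/\sqrt k\le C(\rho\sqrt k+\sqrt t)\le C\sqrt t$$

of $K$. The function $g\mapsto\operatorname{gap}(A+G_\eta)$ is $(\delta/\sqrt t)$-Lipschitz. So $\Omega'$ vanishes on the open set $E$ if $C_2$ is large enough.

Assume $\tau\ge0$; the other case is identical. Iterating Duhamel's formula gives

$$e^{i\tau H_1}\Omega'=\sum_{j=0}^{m-1}i^j\!\int e^{is_0H_0}\Lambda e^{is_1H_0}\cdots\Lambda e^{is_jH_0}\Omega'\,ds\;+\;i^m\!\int e^{is_0H_1}\Lambda e^{is_1H_0}\cdots\Lambda e^{is_mH_0}\Omega'\,ds.$$

Each integral is over nonnegative times with sum $\tau$. By (3) and (18), every vector to which $\Lambda$ is applied lies in $\operatorname{Dom}N$, which justifies the expansion.

In the Gaussian picture, $e^{isH_0}$ is a multiplication operator and $\Lambda=\sum_xB_x(g_x\partial_x-\partial_x^2)$ is a differential operator. Both preserve vanishing on an open set. Hence all terms with $j<m$ vanish on $E$.

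To bound the last term, alternate (3) with $\|(N+k)^j\Lambda\psi\|_2\le R\|(N+k)^{j+1}\psi\|_2$. Its norm is at most

$$\frac{T^m}{m!}R^me^{16m}(2k)^m\sqrt d\le\sqrt d\Big(\frac{2e^{17}\rho k}{m}\Big)^m\le\sqrt d\,e^{-9t}.$$

With (18), this gives $\|1_E\psi_\tau\|_2\le2\sqrt d\,e^{-9t}\le e^{-5t}$. ∎

### The comparison

**Lemma 11.** *For every $A$, for $\beta=\pm t$, and for either choice of sign in front of $P_\eta$,*

$$\mathcal L_\beta(A+G_\eta)\le\mathcal L_\beta(A\pm P_\eta)+C\delta.$$

*Proof.* Replacing every $B_x$ by $-B_x$ changes neither the parameters nor the law of $G_\eta$. So it suffices to treat $+P_\eta$. We first show, for a universal $C_3$, that

$$\mathbb E\operatorname{gap}(A+G_\eta)\ge C_3\delta\quad\Longrightarrow\quad\mathbb P[\operatorname{gap}(A+P_\eta)\le\delta]\le e^{-5t}.\tag{19}$$

Let $h(x)=\operatorname{sinc}(x/\delta)^t$ and $\psi=h(H_1)\Omega$. The function $h$ is the characteristic function of a probability measure on $[-T,T]$. So $\psi$ is an average of the vectors $\psi_\tau$ with $|\tau|\le T$. It belongs to $\operatorname{Dom}N$ by (3), and it inherits the bounds of Lemmas 9 and 10.

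Considering $|x|\le e^{12}\delta$ and $|x|>e^{12}\delta$ separately gives $|xh(x)|\le e^{12}\delta|h(x)|+\delta e^{-6t}$. Together with Lemma 9, this yields

$$\|H_0\psi\|_2\le\|H_1\psi\|_2+\|\Lambda\psi\|_2\le C_4\delta\big(\|\psi\|_2+e^{-5t}\big)$$

for a universal $C_4$. Set $C_3=C_2+3C_4$. Under the hypothesis of (19), the Gaussian picture and Lemma 10 give

$$\|H_0\psi\|_2\ge3C_4\delta\,\|1_{E^c}\psi\|_2\ge3C_4\delta\big(\|\psi\|_2-e^{-5t}\big).$$

Hence $\|\psi\|_2\le2e^{-5t}$. In the Poisson picture,

$$\|\psi\|_2^2=\mathbb E\operatorname{Tr}h(A+P_\eta)^2\ge e^{-t}\,\mathbb P[\operatorname{gap}(A+P_\eta)\le\delta].$$

This proves (19).

Now let $A$ be arbitrary. Put $\bar u=\mathbb Eu(A+G_\eta)\le1$ and $a=\sqrt{\bar u}-(C_3+1)\delta$. We claim that

$$\mathcal L_{-t}(A+P_\eta)\ge\bar u-C\delta.\tag{20}$$

This is trivial if $a<0$, so assume $a\ge0$. The Poincaré inequality gives $\mathbb E\operatorname{gap}(A+G_\eta)\ge\sqrt{\bar u}-\delta$. Therefore (19) applies to $A-\lambda$ for every $\lambda\in\delta\mathbb Z\cap[-a,a]$. There are at most $3/\delta\le3e^t$ such points, and their $\delta$-neighborhoods cover $[-a,a]$.

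Thus $u(A+P_\eta)\ge a^2$ outside an event of probability at most $3e^{-4t}\le\delta e^{-t}$. It follows that $\mathbb Ee^{-tu(A+P_\eta)}\le(1+\delta)e^{-ta^2}$, which gives (20). The lemma follows from (20), the monotonicity of $\mathcal L_\beta$ in $\beta$, and (5). ∎

## 6. Proof of Proposition 5

In cases (I) and (III), apply Lemma 8 with $p=(1-2\eta,0,0,\eta)$ and $p'=(1-3\eta,0,0,2\eta)$. Its error is $O(\delta+t/T)=O(\delta)$, as required.

In case (II), put $A'=A+X_{1-3\eta}$. The bound with $\rho^2$ in Lemma 8 applies to both of the pairs

$$(1-2\eta,0,0,\eta),\ (1-3\eta,\eta,0,\eta)\qquad\text{and}\qquad(1-3\eta,\eta,\eta,0),\ (1-3\eta,0,0,2\eta).$$

Since $\rho^2k/T\le\delta$, it gives

$$\mathcal L_\beta(A+X_{1-2\eta}+G_{2\eta})=\mathcal L_\beta(A'+P_\eta+G_{2\eta})+O(\delta),\tag{21}$$

$$\mathcal L_\beta(A'+P_\eta-P_\eta'+G_\eta)=\mathcal L_\beta(A'+G_{3\eta})+O(\delta).\tag{22}$$

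By conditioning, Lemma 11 also holds when $A$ is an independent random matrix. Apply it once with each sign, and then use (22):

$$\begin{aligned}\mathcal L_\beta(A'+G_{3\eta})&\le\mathcal L_\beta(A'+P_\eta+G_{2\eta})+C\delta\\&\le\mathcal L_\beta(A'+P_\eta-P'_\eta+G_\eta)+2C\delta\\&\le\mathcal L_\beta(A'+G_{3\eta})+3C\delta.\end{aligned}$$

Hence $\mathcal L_\beta(A'+P_\eta+G_{2\eta})=\mathcal L_\beta(A'+G_{3\eta})+O(\delta)$. Together with (21), this proves Proposition 5, and therefore Theorem 1. ∎
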